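\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{defn}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\ef}{\mathbf{\Gamma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Moran formula for smooth attractors]{Fractal Dimension for Fractal Structures: A Moran Formula for Smooth Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the fractal dimension III of the attractor of any finite family of $C^{1,\gamma}$ contractions on a Euclidean space. No separation, conformality, domination or invertibility is assumed. The dimension is the limit of the roots of the Moran equations formed with the Lipschitz constants that the iterates have on the attractor, and if it is not zero, the critical measure is positive. Both statements fail for $C^1$ maps. For diffeomorphisms, we also give conditions for the measure to be finite and characterize the equality of fractal dimensions III \& IV.
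\end{abstract}

\maketitle

\section{Introduction}
Moran's equation $\sum_i c_i^s=1$ is one of the basic tools of fractal geometry. Under the open set condition, it gives the Hausdorff dimension of a strict self-similar set from its similarity factors alone (see \cite{MOR}). Fern\'andez-Mart\'{\i}nez and S\'anchez-Granero \cite{FS12} introduced a discrete Hausdorff type model for fractal structures, called fractal dimension III. They proved that it solves Moran's equation whatever the overlaps are, with a positive and finite critical measure. They also observed that the equation may fail once the maps are not similarities.

Later work added further models, Moran type theorems and counterexamples (see \cite{FS14,FGS,NFS}). In particular, \cite{SF} characterizes when fractal dimension IV, which allows all finite coverings, solves the same equation. These Moran type theorems concern similarities. Two further cases can be handled with known tools: conformal maps, by bounded distortion, and affine maps, by the theory of matrix products (see \cite{PR08,FK}). For general nonlinear maps, the pressure of the derivative gives upper bounds for dimensions (see \cite{FSi}), and bounded distortion is available under a bunching condition (see \cite{FAL}). Without such a condition, we know of no earlier formula for fractal dimension III.

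The main goal of this paper is to provide that formula for every $C^{1,\gamma}$ system. If $K$ is the attractor, theorem \ref{teo:main} shows that
\[
\dim_{\ef}^3(K)=\lim_{n\to\infty}s_n,\qquad\text{where}\quad \sum_{|w|=n}\operatorname{Lip}(f_w|_K)^{s_n}=1,
\]
and that the critical measure is positive whenever this limit $s$ is. It also shows that $s$ is the largest exponent for which
\[
\sum_i\rho(f_i(x),f_i(y))^s=\rho(x,y)^s
\]
has a nonzero solution with $0\le\rho(x,y)\le|x-y|$ on $K$. For similarities, $\rho$ can be taken as the distance itself, and this is Moran's equation. For diffeomorphisms, we then prove a polynomial upper bound and conditions for the measure to be finite (theorem \ref{teo:fin}), and we extend the characterization of \cite{SF} (theorem \ref{teo:four}). Finally, we show that the H\"older condition cannot be dropped, even on the line.

The proofs replace bounded distortion by a two-norm inequality in the style of Ionescu Tulcea and Marinescu \cite{ITM}. We apply it to the traces of the maps on $K$, summed over a whole level, and combine it with Patterson's averaging method \cite{PAT}. The function $\rho$ is a nonlinear counterpart of Protasov's extremal $L_p$-norms \cite{PR08}.

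\section{Preliminaries}
This section fixes the notation and recalls the two models that we use.

\subsection{Fractal structures and smooth attractors}
Let $I=\{1,\dots,m\}$ and $0<\gamma\le1$.

\begin{defn}
A smooth IFS is a family of maps $f_i:U\to U$, $i\in I$, on an open set $U\subset\R^d$, such that:
\begin{enumerate}
\item each $f_i$ is differentiable, and $Df_i$ is locally $\gamma$-H\"older;
\item there is $c\in(0,1)$ with $|f_i(x)-f_i(y)|\le c|x-y|$ for all $x,y\in U$ and $i\in I$;
\item there is a compact set $K\subset U$, with more than one point, such that $K=\bigcup_if_i(K)$.
\end{enumerate}
The set $K$ is the attractor. The IFS is called regular if, in addition, each $f_i$ is a diffeomorphism onto its image.
\end{defn}

For a word $w=w_1\dots w_n$, we write $|w|=n$, $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $K_w=f_w(K)$. The empty word corresponds to the identity. We denote by $\delta(A)$ the diameter of a set $A$, and put $\delta(w)=\delta(K_w)$. The natural fractal structure $\ef$ on $K$ has levels $\Gamma_n=\{K_w:w\in I^n\}$. As in \cite{FS12}, repeated elements are counted with multiplicity. Following \cite{SF}, $\ef$ is \emph{irreducible} if no level has a proper subcovering of $K$.

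The letter $C$ denotes positive constants that do not depend on words, points or levels. We write $A\asymp B$ if $A\le CB$ and $B\le CA$.

\subsection{Fractal dimensions III \& IV}
For $t>0$, let
\[
\HH_n^t(K)=\sum_{|w|=n}\delta(w)^t,\qquad \HH_3^t(K)=\liminf_{n\to\infty}\HH_n^t(K).
\]
Let also $\HH_4^t(K)=\lim_n\inf\sum_{w\in\mathcal C}\delta(w)^t$, where the infimum runs over the finite sets $\mathcal C$ of words of length at least $n$ with $K=\bigcup_{w\in\mathcal C}K_w$. The fractal dimensions III \& IV (see \cite{FS12,FS14}) are
\[
\dim_{\ef}^j(K)=\inf\{t>0:\HH_j^t(K)=0\},\qquad j=3,4.
\]
Clearly $\dim_{\ef}^4(K)\le\dim_{\ef}^3(K)$. The result that we extend is the following.

\begin{teo}[\cite{FS12}]\label{teo:old}
Let $K$ be the attractor, not a point, of similarities with factors $c_i$ on a complete metric space, and let $\sum_ic_i^s=1$. Then $\dim_{\ef}^3(K)=s$ and $0<\HH_3^s(K)<\infty$.
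\end{teo}

\section{A Moran type formula for the fractal dimension of smooth attractors}
\subsection{Introduction \& Motivation}
An affine example in \cite{FS12} shows that the contraction factors of the $f_i$ do not determine the dimension, so iterates have to be considered. A natural attempt is to use the norms of $Df_w$. This fails too.

\begin{obs}
There exists a regular IFS whose attractor is not contained in a line, and an exponent $t>\dim_{\ef}^3(K)$, such that $\sum_{|w|=n}\inf_{x\in K}\|Df_w(x)\|^t\to\infty$.
\end{obs}

\begin{proof}
Let $U=(-\frac15,\frac15)^2$, $\varphi_i(x)=(x+i-1)/10$ for $i=1,2$, and
\[
f_i(x,y)=\big(\varphi_i(x),\ \varphi_i(x)^2+\tfrac12(y-x^2)\big).
\]
Then $K$ is a Cantor set on the parabola $y=x^2$, and $\delta(w)\asymp10^{-|w|}$. Hence $\dim_{\ef}^3(K)=\log2/\log10$. On the other hand, $2^{-|w|}$ is an eigenvalue of $Df_w$, so $t=\frac12$ works.
\end{proof}

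Thus the contraction has to be measured on $K$ itself. The difficulty is that $f_w$ may stretch some very close pairs of points of $K$ much more than $\delta(w)$ suggests. We shall prove that this does not affect the growth rate of the sums over a level.

\subsection{The key concept \& Results}
\begin{defn}
Let $L(w)$ be the Lipschitz constant of $f_w|_K$. For $t>0$, put
\[
Z_n(t)=\sum_{|w|=n}L(w)^t,\qquad P(t)=\lim_{n\to\infty}\frac1n\log Z_n(t)\in[-\infty,\infty).
\]
The Moran exponent of the IFS is $s=\inf\{t>0:P(t)<0\}$. We also put $s_n=\inf\{t>0:Z_n(t)\le1\}$, which is the root of $Z_n(t)=1$ whenever it is positive.
\end{defn}

Since $L(uv)\le L(u)L(v)$, the limit exists and $Z_n(t)\ge e^{nP(t)}$. Moreover, $P$ is either identically $-\infty$, or finite and convex, and $P(t+t')\le P(t)+t'\log c$. Hence $P>0$ on $(0,s)$, $P<0$ on $(s,\infty)$, and $P(s)=0$ if $s>0$. It follows that $s=\lim_ns_n=\inf_ns_n$.

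We need two auxiliary seminorms. Let $\EE$ be the space of $C^1$ maps $H:\R^d\to\R^d$ with
\[
\|H\|:=\|DH\|_\infty+[DH]_\gamma<\infty,
\]
where $[\,\cdot\,]_\gamma$ is the H\"older constant. The chain rule gives
\begin{equation}\label{eq:chain}
\|H\circ G\|\le[DH]_\gamma\,\|DG\|_\infty^{1+\gamma}+\|DH\|_\infty\|G\|.
\end{equation}
For $h:K\to\R^d$, we write $H\sim h$ if $H\in\EE$ and $H-h$ is constant on $K$. Define
\[
\|h\|_K=\inf_{H\sim h}\|H\|,\qquad S(w)=\|f_w\|_K,\qquad Q(w)=\inf_{H\sim f_w}\|DH\|_\infty.
\]
Then $Q(uv)\le Q(u)Q(v)$ and
\begin{equation}\label{eq:order}
\delta(w)/\delta(K)\le L(w)\le Q(w)\le S(w).
\end{equation}
Fix $x_1\in K$ and a smooth function $\chi$, compactly supported in $U$ and equal to $1$ near $K$. The extension $\chi\cdot(f_w-f_w(x_1))$ shows that $S(w)<\infty$ and $Q(w)\le Cc^{|w|}$. Finally, for a finite set $F\subset K$, let $W_F(h)=\max_{x,y\in F}|h(x)-h(y)|$.

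The first lemma is a version of Ehrling's inequality in which the extension is allowed to change.

\begin{lema}\label{lem:ehr}
There is $A>0$ with the following property. For every $\varepsilon>0$, there exist a finite set $F\subset K$ and $B>0$ such that each $h$ with $\|h\|_K<\infty$ has an extension $H\sim h$ with
\[
\|H\|\le A\|h\|_K,\qquad \|DH\|_\infty\le\varepsilon\|h\|_K+B\,W_F(h).
\]
\end{lema}

\begin{proof}
There is $A_0\ge1$ such that $\|\chi G\|\le A_0\|G\|$ for all $G\in\EE$ with $G(x_1)=0$. Put $A=4A_0$. If $\|h\|_K=0$, then $h$ is constant and we take $H=0$.

Let $x_1,x_2,\dots$ be dense in $K$, and let $F_n=\{x_1,\dots,x_n\}$. Suppose that the claim fails for some $\varepsilon$. Then there are $h_n$ with $\|h_n\|_K=1$ such that
\begin{equation}\label{eq:bad}
\|DH\|_\infty>\varepsilon+nW_{F_n}(h_n)\quad\text{for all }H\sim h_n\text{ with }\|H\|\le A.
\end{equation}
Choose $H_n\sim h_n$ with $\|H_n\|\le2$ and $H_n(x_1)=0$. By \eqref{eq:bad}, $W_{F_n}(h_n)\le2/n$. By the Arzel\`a--Ascoli theorem, a subsequence of $H_n$ converges in $C^1$ on compact sets to some $H_\infty$ with $\|H_\infty\|\le2$. This limit vanishes on $K$. Hence $G_n=\chi\cdot(H_n-H_\infty)$ satisfies $G_n\sim h_n$ and $\|G_n\|\le A$, while $\|DG_n\|_\infty\to0$ along the subsequence. This contradicts \eqref{eq:bad}.
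\end{proof}

For a fixed $t>0$, let $\lambda=\lim_n(\sum_{|w|=n}Q(w)^t)^{1/n}$. The next inequality is our substitute for bounded distortion.

\begin{lema}\label{lem:LY}
If $\lambda>0$, there exist $k\ge1$ and a finite set $F\subset K$ such that, for all $h$ with $\|h\|_K<\infty$,
\begin{equation}\label{eq:LY}
\sum_{|v|=k}\|h\circ f_v\|_K^t\le\tfrac12\lambda^k\|h\|_K^t+C\,W_F(h)^t.
\end{equation}
\end{lema}

\begin{proof}
We have $\sum_{|v|=k}Q(v)^{(1+\gamma)t}\le Cc^{\gamma tk}\sum_{|v|=k}Q(v)^t=o(\lambda^k)$. So we can fix $k$, and maps $G_v\in\EE$ equal to $f_v$ on $K$, such that
\[
(3A)^t\sum_{|v|=k}\|DG_v\|_\infty^{(1+\gamma)t}\le\tfrac14\lambda^k.
\]
Let $R=1+\max_v\|G_v\|$, and choose $\varepsilon>0$ with $m^k(3\varepsilon R)^t\le\frac14\lambda^k$. Take $F$, $B$ and $H$ from lemma \ref{lem:ehr}. Since $H\circ G_v\sim h\circ f_v$, inequality \eqref{eq:chain} gives
\[
\|h\circ f_v\|_K\le A\|DG_v\|_\infty^{1+\gamma}\|h\|_K+\varepsilon R\|h\|_K+RB\,W_F(h).
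\]
Now use $(x+y+z)^t\le3^t(x^t+y^t+z^t)$ and sum over $v$.
\end{proof}

For a sequence $(S_n)_{n\ge0}$, we write $\widehat S(z)=\sum_nS_nz^n$.

\begin{lema}\label{lem:av}
Let $1\le S_n<\infty$ and $W_n\ge0$ satisfy $\limsup_nW_n^{1/n}\le1$ and $S_{n+k}\le\frac12S_n+C_1W_n$ for all $n\ge 0$. Then $S_n^{1/n}\to1$, $\widehat S(z)\to\infty$ as $z\uparrow1$, and $\widehat W(z)\ge\widehat S(z)/(4C_1)$ for all $z<1$ close enough to $1$.
\end{lema}

\begin{proof}
By induction, $S_n\le\max_{j<k}S_j+2C_1\max_{j\le n}W_j$, which gives the first claim. Thus $(1-z)^{-1}\le\widehat S(z)<\infty$ for $0<z<1$. Summing the hypothesis gives $\widehat S\le\sum_{j<k}S_j+\frac12\widehat S+C_1\widehat W$. The finite sum is at most $\frac14\widehat S(z)$ when $z$ is close to $1$.
\end{proof}

We can now prove the main theorem.

\begin{teo}\label{teo:main}
Let $K$ be the attractor of a smooth IFS with Moran exponent $s$, and let $\ef$ be its natural fractal structure. Then:
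\begin{enumerate}
\item For every $t>0$, $\lim_n\frac1n\log\HH_n^t(K)=P(t)$. If $P(t)$ is finite, there is $b_t>0$ such that $\HH_n^t(K)\ge b_te^{nP(t)}$ for all $n$.
\item $\dim_{\ef}^3(K)=s=\lim_ns_n$. If $s>0$, then $\HH_3^s(K)>0$.
\item If $s>0$, then $s$ is the largest $t$ for which there is a function $\rho\not\equiv0$ on $K\times K$ with
\begin{equation}\label{eq:moran}
0\le\rho(x,y)\le|x-y|,\qquad\sum_{i\in I}\rho(f_i(x),f_i(y))^t=\rho(x,y)^t.
\end{equation}
For $t=s$, it can be chosen so that $\rho^{\min(1,s)}$ is a pseudometric.
\end{enumerate}
\end{teo}

\begin{proof}
Fix $t>0$ and let $p=\min(1,t)$. By \eqref{eq:order},
\begin{equation}\label{eq:upper}
\delta(K)^{-t}\HH_n^t(K)\le Z_n(t)\le\sum_{|w|=n}Q(w)^t.
\end{equation}
If $\lambda=0$, this proves (1). Suppose that $\lambda>0$, take $F$ from lemma \ref{lem:LY}, and put
\[
S_n=\lambda^{-n}\sum_{|w|=n}S(w)^t,\qquad W_n=\lambda^{-n}\sum_{|w|=n}W_F(f_w)^t,\qquad a_n=\lambda^{-n}\HH_n^t(K).
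\]
Since $Q$ is submultiplicative and $S\ge Q$, we have $S_n\ge1$. Also $W_n\le a_n\le e^{o(n)}$. Applying \eqref{eq:LY} to each $h=f_w$, we get
\begin{equation}\label{eq:rec}
S_{n+k}\le\tfrac12S_n+CW_n\le\tfrac12S_n+Ca_n.
\end{equation}
So lemma \ref{lem:av} applies. For $0<z<1$ and $x,y\in K$, define $\rho_z\ge0$ by
\[
\rho_z(x,y)^t=\frac1{\widehat S(z)}\sum_{n\ge0}\Big(\frac z\lambda\Big)^n\sum_{|w|=n}|f_w(x)-f_w(y)|^t.
\]
Then $\rho_z(x,y)\le|x-y|$, and $\rho_z^p$ is a pseudometric. Hence the family $(\rho_z)$ is equicontinuous. For $z$ close to $1$,
\[
\sum_{x,y\in F}\rho_z(x,y)^t\ge\widehat W(z)/\widehat S(z)\ge1/C.
\]
Shifting the index $n$ gives
\[
\sum_{i\in I}\rho_z(f_i(x),f_i(y))^t=\frac\lambda z\Big(\rho_z(x,y)^t-\frac{|x-y|^t}{\widehat S(z)}\Big).
\]
Let $\rho$ be a uniform limit of $\rho_z$ along a sequence $z\uparrow1$. It is not identically zero, $\rho^p$ is a pseudometric, and $\sum_i\rho(f_i(x),f_i(y))^t=\lambda\rho(x,y)^t$. Iterating, we obtain
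\begin{equation}\label{eq:lower}
\lambda^n\rho(x,y)^t=\sum_{|w|=n}\rho(f_w(x),f_w(y))^t\le\HH_n^t(K).
\end{equation}
Together with \eqref{eq:upper}, this shows that $\lambda=e^{P(t)}$ and proves (1).

Item (2) follows from (1) and the sign of $P$. For $t=s>0$ we have $\lambda=1$, so $\rho$ solves \eqref{eq:moran}. Conversely, a nonzero solution of \eqref{eq:moran} gives $\inf_n\HH_n^t(K)>0$ as in \eqref{eq:lower}, and so $t\le s$.
\end{proof}

For similarities, $s_n$ is the similarity dimension for every $n$. The affine example in \cite{FS12} has eight maps with the common linear part $(x,y)\mapsto(-y/2,x/4)$. There $s_1=3$ and $s_{2n}=2$, which explains the value $2$ found in that paper.

As an application, we obtain the variation index of nonlinear de Rham curves. The regularity of the affine ones is studied in \cite{PR06}.

\begin{cor}
Let $K$ be the attractor of a smooth IFS, and let $g:[0,1]\to K$ be continuous, with $g\big(\frac{i-1+x}m\big)=f_i(g(x))$ for all $i$ and $x$. Then the $t$-variation of $g$ is finite for $t>s$ and infinite for $t<s$.
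\end{cor}

\begin{proof}
The image of $g$ is compact and is the union of its images under the $f_i$, so it equals $K$. Hence $g$ maps the $m$-adic intervals of generation $n$ onto the elements of $\Gamma_n$. So the $t$-variation is at least $\HH_n^t(K)$, which tends to infinity for $t<s$.

Since $K$ is connected, $\HH_n^1(K)\ge\delta(K)$, and so $s\ge1$. Up to its endpoints, each interval of a partition is a non-overlapping union of $m$-adic intervals, with at most $2m$ of each generation. For $t>s$, Minkowski's inequality then bounds the $t$-variation by $\big(2m\sum_n\HH_n^t(K)^{1/t}\big)^t$, which is finite.
\end{proof}

\subsection{Finiteness of the measure}
In this subsection the IFS is regular. Then each $f_i|_K$ is bi-Lipschitz, so $P$ is finite, $s>0$ and $K$ is infinite. We keep the notation $\lambda$, $S_n$, $a_n$ from the proof of theorem \ref{teo:main}.

A field of linear subspaces $V=(V_x)_{x\in K}$ is \emph{invariant} if $Df_i(x)V_x\subset V_{f_i(x)}$ for all $i$ and $x$. We call it a \emph{bundle} if it has constant dimension and the orthogonal projection onto $V_x$ is $\gamma$-H\"older in $x$. We shall use the following fact twice:
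\begin{equation}\label{eq:const}
\text{if $V$ is invariant and $\dim V_x$ is upper semicontinuous, then $\dim V_x$ is constant.}
\end{equation}
Indeed, the set where the dimension is maximal is closed. If it contains $x$, it contains all the points $f_w(x)$, and these are dense in $K$.

In the spirit of Glaeser \cite{GLA}, define the tangent space of $K$ at $x$ by
\[
T_x=\bigcap\{\ker DH(x):H\in\EE,\ H\text{ is constant on }K\}.
\]
If $H\sim f_w$, then $DH(x)=Df_w(x)$ on $T_x$. In particular, $\|Df_w(x)|_{T_x}\|\le Q(w)$.

\begin{lema}\label{lem:T}
The field $T$ is an invariant bundle of dimension $d_K\ge1$, and
\begin{equation}\label{eq:flat}
\dist(y-x,T_x)\le C|y-x|^{1+\gamma}\qquad(x,y\in K).
\end{equation}
Moreover, for $t>0$, let
\[
M_n=\lambda^{-n}\sup\Big\{\sum_{|w|=n}|Df_w(x)\xi|^t:x\in K,\ \xi\in T_x,\ |\xi|=1\Big\}.
\]
Then $S_n\le C\max_{j\le n}M_j$, and $M_n$ does not tend to $0$.
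\end{lema}

\begin{proof}
If $H$ is constant on $K$, then so is $\chi\cdot(H\circ f_i)$. This gives invariance.

Given $x_0\in K$, choose $d-\dim T_{x_0}$ scalar $C^{1,\gamma}$ functions $g_j$, constant on $K$, whose differentials at $x_0$ are independent. They remain independent near $x_0$, so $\dim T_x$ is upper semicontinuous. By \eqref{eq:const}, it is constant. Hence, near $x_0$, the space $T_x$ is the common kernel of the $Dg_j(x)$, and $T$ is a bundle. Taylor's formula gives $|Dg_j(x)(y-x)|\le C|y-x|^{1+\gamma}$ for $x,y\in K$, so \eqref{eq:flat} follows by compactness. As $K$ is infinite, \eqref{eq:flat} forces $d_K\ge1$.

For each word $v$, choose $x_v\in K_v$. Taylor's formula at $x_v$ for the maps $H\sim f_u$, together with \eqref{eq:flat}, gives
\[
\delta(uv)\le2\,\|Df_u(x_v)|_{T_{x_v}}\|\,\delta(v)+C\,S(u)\,\delta(v)^{1+\gamma}.
\]
We sum the $t$-th powers over $|u|=n$ and $|v|=l$, using an orthonormal basis of $T_{x_v}$. This gives $a_{n+l}\le Ca_l(M_n+c^{\gamma tl}S_n)$, with $C$ independent of $n$ and $l$. Since $a_l\le e^{o(l)}$, we can fix $l$ so large that \eqref{eq:rec} yields
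\[
S_{n+l+k}\le\tfrac12S_{n+l}+\tfrac14S_n+CM_n\qquad(n\ge0).
\]
As $M_0=1$, the bound for $S_n$ follows by induction. If $M_n\to0$, then $S_n$ is bounded and $\limsup S_n\le\frac34\limsup S_n$, which contradicts $S_n\ge1$.
\end{proof}

From now on we take $t=s$, so that $\lambda=1$, and we let $p=\min(1,s)$. For an invariant bundle $V\subset T$, put
\[
\mu(V)=\lim_{n\to\infty}\Big(\sum_{|w|=n}\sup_{x\in K}\|Df_w(x)|_{V_x}\|^s\Big)^{1/n}.
\]
Define $\mu(T/V)$ in the same way, with the maps induced on the quotients. These numbers are at most $1$, and $\mu(T)=1$ by lemma \ref{lem:T}. Borrowing a term used for matrix families (see \cite{PJ}), we call $V$ \emph{resonant} if $\mu(V)=\mu(T/V)=1$.

For constant matrices, eigenfunctions such as the next one appear in \cite{PR08,GLP}.

\begin{lema}\label{lem:N}
Let $V\subset T$ be a nonzero invariant bundle. Then there exist an invariant bundle $V'\subsetneq V$ and a function $N$ such that, for all $x\in K$ and $\xi\in V_x$,
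\[
N(x,\xi)\asymp\dist(\xi,V'_x),\qquad\sum_{i\in I}N(f_i(x),Df_i(x)\xi)^s=\mu(V)\,N(x,\xi)^s.
\]
\end{lema}

\begin{proof}
Let $\mu=\mu(V)>0$, let $\Pi(x)$ be the orthogonal projection onto $V_x$, and put $B_w(x)=Df_w(x)\Pi(x)$. Then $B_{uv}(x)=B_u(f_v(x))B_v(x)$. Write $b(w)=\sup_K\|B_w\|$ and $b'(w)=b(w)+[B_w]_\gamma$. If $F$ is an $\varepsilon^{1/\gamma}$-net of $K$, then
\[
b'(uv)\le c^{\gamma|v|}b(v)\,b'(u)+b'(v)\,b(u),\qquad b(u)\le\varepsilon b'(u)+\max_{x\in F}\|B_u(x)\|.
\]
We have $\sum_{|v|=k}(c^{\gamma k}b(v))^s=o(\mu^k)$. As in lemma \ref{lem:LY}, we choose first $k$ large and then $\varepsilon$ small. The sequences
\[
S'_n=\mu^{-n}\sum_{|w|=n}b'(w)^s,\qquad W'_n=\mu^{-n}\sum_{|w|=n}\max_{x\in F}\|B_w(x)\|^s
\]
then satisfy the hypotheses of lemma \ref{lem:av}. For $\xi\in\R^d$, put
\[
N_z(x,\xi)^s=\frac1{\widehat{S'}(z)}\sum_{n\ge0}\Big(\frac z\mu\Big)^n\sum_{|w|=n}|B_w(x)\xi|^s.
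\]
The function $N_z$ is homogeneous in $\xi$, is at most $|\xi|$, and does not change when $\xi$ is replaced by $\Pi(x)\xi$. Its $p$-th power is subadditive in $\xi$, and
\begin{equation}\label{eq:hol}
|N_z(x,\xi)^p-N_z(y,\xi)^p|\le|x-y|^{\gamma p}|\xi|^p.
\end{equation}
Let $N$ be a locally uniform limit along a sequence $z\uparrow1$. It has the same properties, and it is nonzero by lemma \ref{lem:av}. It satisfies the required equation, by the same shift of index as in theorem \ref{teo:main}.

The subspaces $V'_x=\{\xi\in V_x:N(x,\xi)=0\}$ form an invariant field with closed graph. By \eqref{eq:const} they have constant dimension, so they are proper and vary continuously. By compactness, $N(x,\xi)\asymp\dist(\xi,V'_x)$ on $V$. Finally, let $\xi\in V'_y$ be a unit vector. By \eqref{eq:hol}, $N(x,\Pi(x)\xi)\le|x-y|^\gamma$, so
\[
\dist(\xi,V'_x)\le|\xi-\Pi(x)\xi|+C|x-y|^\gamma\le C|x-y|^\gamma.
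\]
Thus $V'$ is a bundle.
\end{proof}

Repeated use of lemma \ref{lem:N} gives invariant bundles
\[
T=V^0\supsetneq V^1\supsetneq\dots\supsetneq V^\ell=0,\qquad\ell\le d_K,
\]
and functions $N_j\asymp\dist(\cdot,V^{j+1})$ on $V^j$. We omit base points when they are clear.

\begin{lema}\label{lem:tri}
Let $J\subset I^l$ and $\theta>0$ satisfy $\sum_{w\in J}N_j(Df_w\xi)^s\le\theta N_j(\xi)^s$ for all $j<\ell$ and $\xi\in V^j$. Put $U_\ell=0$ and
\[
U_j(n)=\sup_{\xi\in V^j,\ |\xi|=1}\Big(\theta^{-n}\sum_{w\in J^n}|Df_w\xi|^s\Big)^{p/s}.
\]
Then $U_j(n)\le C\big(1+\sum_{i\le n}U_{j+1}(i)\big)$. In particular, $U_0(n)\le C(n+1)^{\ell-1}$.
\end{lema}

\begin{proof}
Regard $J$ as the alphabet, and fix a unit vector $\xi\in V^j$. For $w\in J^n$, let $\xi_i$ be the component orthogonal to $V^{j+1}$ of $Df_{w_{n-i+1}\dots w_n}\xi$. Put $\zeta_0=\xi-\xi_0$ and $\zeta_i=Df_{w_{n-i+1}}\xi_{i-1}-\xi_i$ for $i\ge1$. By invariance, $\zeta_i$ is the projection of $Df_{w_{n-i+1}}\xi_{i-1}$ onto $V^{j+1}$, so $|\zeta_i|\le|\xi_{i-1}|$.

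The vectors $\xi_i$ and $\zeta_i$ depend only on the last $i$ letters of $w$. By the hypothesis, the sums of $|\xi_i|^s$ and of $|\zeta_i|^s$ over those letters are at most $C\theta^i$. Moreover,
\[
Df_w\xi=\xi_n+\sum_{i=0}^nDf_{w_1\dots w_{n-i}}\zeta_i.
\]
The expression $(\theta^{-n}\sum_w|\cdot|^s)^{p/s}$ is subadditive. The term $\xi_n$ contributes at most $C$ to it, and the $i$-th term of the sum contributes at most $CU_{j+1}(n-i)$.
\end{proof}

\begin{teo}\label{teo:fin}
Let $K$ be the attractor of a regular IFS. Then, for all $n\ge1$,
\[
C^{-1}\le\HH_n^s(K)\le Cn^{(d_K-1)\max(1,s)},\qquad0\le s_n-s\le C\,\frac{\log(n+1)}n.
\]
Furthermore, $\HH_n^s(K)\asymp1$, and so $0<\HH_3^s(K)<\infty$, if $T$ contains no resonant bundle or if the maps are conformal.
\end{teo}

\begin{proof}
The lower bound is in theorem \ref{teo:main}. Since $\mu(V^j)\le1$, lemma \ref{lem:tri} applies with $J=I$ and $\theta=1$, and then $M_n=U_0(n)^{s/p}$. By lemma \ref{lem:T}, $S_n\le Cn^{(d_K-1)\max(1,s)}$. By \eqref{eq:order}, this bounds both $\HH_n^s(K)$ and $Z_n(s)$. The estimate for $s_n$ follows from $Z_n(s+t')\le c^{nt'}Z_n(s)$.

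For the last claim, it suffices to show that $M_n$ is bounded. The equation for $N_0$ gives
\begin{equation}\label{eq:quot}
\sum_{|w|=n}\dist(Df_w\xi,V^1)^s\asymp\dist(\xi,V^1)^s\qquad(\xi\in T),
\end{equation}
so $\mu(T/V^1)=1$. If there is no resonant bundle, then $\mu(V^1)<1$. Thus $U_1$ is summable and $U_0$ is bounded. If the maps are conformal, take a unit vector $\xi\in T_x$ orthogonal to $V^1_x$. Then $\dist(Df_w\xi,V^1)=\|Df_w(x)\|$, and \eqref{eq:quot} bounds $M_n$.
\end{proof}

Thus, on Euclidean spaces, theorems \ref{teo:main} and \ref{teo:fin} contain theorem \ref{teo:old}. Finiteness does not hold in general.

\begin{obs}
For each $d\ge2$, there exists an affine regular IFS on $\R^d$ with $s\ge1$ and $\HH_n^s(K)\asymp n^{(d-1)s}$. So the exponent in theorem \ref{teo:fin} is attained.
\end{obs}

\begin{proof}
Take $d+1$ maps with affinely independent fixed points, whose common linear part is one third of a unipotent Jordan block of size $d$. Since $K-K$ spans $\R^d$, we have $\delta(w)\asymp n^{d-1}3^{-n}$ for $|w|=n\ge1$. Hence $s=\log(d+1)/\log3$, and the claim follows.
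\end{proof}

\subsection{Fractal dimension IV}
For similarities, the next characterization is due to S\'anchez-Granero and Fern\'andez-Mart\'{\i}nez \cite{SF}.

\begin{teo}\label{teo:four}
Let $K$ be the attractor of a smooth IFS. If $\ef$ is irreducible, then $\dim_{\ef}^4(K)=\dim_{\ef}^3(K)=s$. If the IFS is regular and $\ef$ is not irreducible, then $\dim_{\ef}^4(K)<s$.
\end{teo}

\begin{proof}
Suppose that $\ef$ is irreducible. We may assume that $s>0$, and we take $a_n$ and $S_n$ at the exponent $s$. By theorem \ref{teo:main}, $\widehat a(z)$ is finite for $0<z<1$ and tends to infinity as $z\uparrow1$. Since $\delta(uw)\le L(u)\delta(w)$, there is a sequence $z\uparrow1$ along which the limits
\[
\nu(u)=\lim\frac1{\widehat a(z)}\sum_{n\ge0}z^n\sum_{|w|=n}\delta(uw)^s\le L(u)^s
\]
exist for all words $u$. They satisfy $\nu(\emptyset)=1$ and $\nu(u)=\sum_i\nu(ui)$.

We iterate \eqref{eq:LY} $j$ times, using $W_F(f_{uv})\le\delta(u)$, and obtain
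\[
\nu(u)\le\sum_{|v|=jk}S(uv)^s\le2^{-j}S(u)^s+Cm^{jk}\delta(u)^s.
\]
Let $0<t<s$, and choose $\varepsilon>0$ with $m^{\varepsilon k}c^{s-t}\le1$. Taking $j=\lceil\varepsilon|u|\rceil$ and using $\delta(u)\le c^{|u|}\delta(K)$, we get
\begin{equation}\label{eq:nu}
\nu(u)\le2^{-\varepsilon|u|}S(u)^s+C\delta(u)^t.
\end{equation}

Let $\mathcal C$ be a finite set of words of length at least $n_0$ with $K=\bigcup_{u\in\mathcal C}K_u$. Every sufficiently long word has a prefix in $\mathcal C$, since otherwise some level would have a proper subcovering. Hence \eqref{eq:nu} gives
\[
1\le\sum_{u\in\mathcal C}\nu(u)\le\sum_{n\ge n_0}2^{-\varepsilon n}S_n+C\sum_{u\in\mathcal C}\delta(u)^t.
\]
As $S_n^{1/n}\to1$, the first sum on the right is less than $\frac12$ for large $n_0$. Therefore $\HH_4^t(K)>0$ for all $t<s$, which proves the first claim.

Now suppose that the IFS is regular and that $K=\bigcup_{w\in J}K_w$, where $J=I^l\setminus\{u\}$ for some $u\in I^l$. Then $\{f_w:w\in J\}$ is a regular IFS with attractor $K$, and so it has the same tangent bundle $T$. Denote its function $P$ by $P_J$.

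The derivative $Df_u$ maps each $V^j$ onto itself and has a bounded inverse. So there is $\eta\in(0,1)$ with $N_j(Df_u\xi)^s\ge\eta N_j(\xi)^s$ for all $j<\ell$ and $\xi\in V^j$. Hence lemma \ref{lem:tri} applies to $J$ with $\theta=1-\eta$. The last assertion of lemma \ref{lem:T}, for the new IFS, then gives $e^{P_J(s)}\le\theta<1$. By continuity, $P_J(t)<0$ for some $t<s$. Thus $\sum_{w\in J^n}\delta(w)^t\to0$, and $\dim_{\ef}^4(K)\le t$.
\end{proof}

\subsection{The H\"older condition cannot be dropped}
The quantities $s_n$ and $s$ make sense for any family of contractions. The next counterexamples show that theorem \ref{teo:main} fails in the class $C^1$, and hence for contractions on general metric spaces.

\begin{obs}\label{obs:C1}
There exist two $C^1$ contractions of $\R$, whose attractor $K$ is a Cantor set with disjoint pieces, such that $\dim_{\ef}^3(K)=0$ and $s\ge\frac13$. There also exist two contracting $C^1$ diffeomorphisms of $\R$ such that $\dim_{\ef}^3(K)=\frac12$ and $\HH_3^{1/2}(K)=0$.
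\end{obs}

\begin{proof}
We prescribe the gaps of $K$, as in Bowen's construction \cite{BOW}. Let $\Omega=\{0,1\}^{\mathbb N}$, with shift $\sigma$ and cylinders $[w]$. Suppose that we are given a continuous function $\alpha:\Omega\to[0,\frac14]$, and numbers $\alpha(w)\in(0,\frac14]$ for the nonempty words, such that
\begin{equation}\label{eq:eps}
\varepsilon_n:=\sup\{|\alpha(w)-\alpha(\omega)|:|w|=n,\ \omega\in[w]\}\to0.
\end{equation}
Put $g(\emptyset)=1$ and $g(iw)=\alpha(iw)g(w)$. Build nested closed intervals $J_w$ of length $\sum_vg(wv)$, with $\min J_\emptyset=0$. Each $J_w$ consists of $J_{w0}$, an open gap $G_w$ of length $g(w)$, and $J_{w1}$. The limit set $K$ is a Cantor set of Lebesgue measure zero, coded by a homeomorphism $\pi:\Omega\to K$.

For $i=0,1$, put $\varphi_i(\pi(\omega))=\alpha(i\omega)$. Extend $\varphi_i$ continuously to the closure of each $G_w$, so that on $G_w$ it is positive, has mean value $\alpha(iw)$, and stays within $\varepsilon_{|w|+1}$ of that value. Extend it by constants outside $J_\emptyset$. By \eqref{eq:eps}, $\varphi_i:\R\to[0,\frac12]$ is continuous. The $C^1$ contractions
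\[
f_i(x)=\min J_i+\int_0^x\varphi_i
\]
satisfy $f_i(\pi(\omega))=\pi(i\omega)$. So their attractor is $K$, and $\delta(w)=\sum_vg(wv)$.

For the second example, take $\alpha\equiv\frac14$ on $\Omega$, and $\alpha(w)=\frac n{4(n+1)}$ for $|w|=n$. Then $\varphi_i>0$ and $\delta(w)\asymp4^{-n}/(n+1)$, which gives the claim.

For the first example, let $\beta$ be the uniform Bernoulli measure on $\Omega$, and let
\[
Y=\{\omega:\omega\le\sigma^j\omega\text{ for all }j\},
\]
with the lexicographic order. This closed set meets every orbit closure, since it contains the least element of that closure. It is $\beta$-null, since almost every sequence has arbitrarily long runs of zeros and is not constant.

Choose $j_1<j_2<\cdots$ so that the union $Y_r$ of the cylinders of length $j_r$ that meet $Y$ has $\beta(Y_r)\le2^{-r}$. Put $Y_0=\Omega$ and
\[
\alpha(\omega)=2^{-2-\#\{r\ge1:\ \omega\in Y_r\}}.
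\]
Then $\alpha$ is continuous, it vanishes on $Y$, and $\int\log\alpha\,d\beta\ge-3\log2$.

By compactness, there are increasing integers $n_r\ge j_r$ such that every $\omega$ has $\sigma^j\omega\in Y_r$ for some $j<n_r$. Let $r(n)$ be the largest $r$ with $3n_r\le n$, or $0$ if there is none. For $|w|=n$, put $\alpha(w)=4^{-n^2}$ if $[w]\subset Y_{r(n)}$. Otherwise $\alpha$ is a positive constant on $[w]$, and we take $\alpha(w)$ to be that constant. Since $r(n)\to\infty$, condition \eqref{eq:eps} holds.

If $n=|w|$ is large, then $w$ has a suffix $v$ with $|v|\ge2n/3$ and $[v]\subset Y_{r(n)}\subset Y_{r(|v|)}$. Hence $g(w)\le\alpha(v)\le2^{-n^2/2}$. It follows that $\HH_n^t(K)\to0$ for every $t>0$, so $\dim_{\ef}^3(K)=0$.

On the other hand, $K$ is perfect, so for all $\omega\in\Omega$ we have
\[
L(w)\ge f_w'(\pi(\omega))=\prod_{j<n}\alpha(\sigma^j(w\omega)).
\]
By Jensen's inequality,
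\[
Z_n(t)\ge2^n\int\prod_{j<n}\alpha(\sigma^j\omega)^t\,d\beta(\omega)\ge2^{n(1-3t)},
\]
and therefore $s\ge\frac13$.
\end{proof}

Two questions remain open here. The first example of remark \ref{obs:C1} has critical points, and we do not know whether $\dim_{\ef}^3(K)=s$ holds for all contracting $C^1$ diffeomorphisms when $d\ge2$. Also, the conditions for finiteness in theorem \ref{teo:fin} are sufficient, but we have not found one that is also necessary.

\begin{thebibliography}{99}
\bibitem{BOW} R. Bowen, \emph{A horseshoe with positive measure}, Invent. Math. 29 (1975), 203--204.
\bibitem{FAL} K. J. Falconer, \emph{Bounded distortion and dimension for non-conformal repellers}, Math. Proc. Cambridge Philos. Soc. 115 (1994), 315--334.
\bibitem{FK} D.-J. Feng and A. K\"aenm\"aki, \emph{Equilibrium states of the pressure function for products of matrices}, Discrete Contin. Dyn. Syst. 30 (2011), 699--708.
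\bibitem{FSi} D.-J. Feng and K. Simon, \emph{Dimension estimates for $C^1$ iterated function systems and repellers. Part I}, arXiv:2007.15320.
\bibitem{FGS} M. Fern\'andez-Mart\'{\i}nez, J. L. G. Guirao and M. A. S\'anchez-Granero, \emph{Generalizing Moran's theorem}, arXiv:1601.04186.
\bibitem{FS12} M. Fern\'andez-Mart\'{\i}nez and M. A. S\'anchez-Granero, \emph{Fractal dimension for fractal structures: a Hausdorff approach}, Topology Appl. 159 (2012), 1825--1837.
\bibitem{FS14} M. Fern\'andez-Mart\'{\i}nez and M. A. S\'anchez-Granero, \emph{Fractal dimension for fractal structures: a Hausdorff approach revisited}, J. Math. Anal. Appl. 409 (2014), 321--330.
\bibitem{GLA} G. Glaeser, \emph{\'Etude de quelques alg\`ebres tayloriennes}, J. Analyse Math. 6 (1958), 1--124.
\bibitem{GLP} Y. Guivarc'h and \'E. Le Page, \emph{Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions}, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016), 503--574.
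\bibitem{ITM} C. T. Ionescu Tulcea and G. Marinescu, \emph{Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues}, Ann. of Math. 52 (1950), 140--147.
\bibitem{MOR} P. A. P. Moran, \emph{Additive functions of intervals and Hausdorff measure}, Proc. Cambridge Philos. Soc. 42 (1946), 15--23.
\bibitem{NFS} M. Nowak, M. Fern\'andez-Mart\'{\i}nez and M. A. S\'anchez-Granero, \emph{Counterexamples in theory of fractal dimension for fractal structures}, arXiv:1510.03402.
\bibitem{PAT} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.
\bibitem{PR06} V. Yu. Protasov, \emph{Fractal curves and wavelets}, Izv. Math. 70 (2006), 975--1013.
\bibitem{PR08} V. Yu. Protasov, \emph{Extremal $L_p$-norms of linear operators and self-similar functions}, Linear Algebra Appl. 428 (2008), 2339--2356.
\bibitem{PJ} V. Yu. Protasov and R. M. Jungers, \emph{Resonance and marginal instability of switching systems}, arXiv:1411.0497.
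\bibitem{SF} M. A. S\'anchez-Granero and M. Fern\'andez-Mart\'{\i}nez, \emph{Irreducible fractal structures for Moran's type theorems}, arXiv:1705.09123.
\end{thebibliography}

\end{document}
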